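\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fp}{\mathcal{F}_\perp}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BN}{\mathcal{B}_N}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
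\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\eH}{e_{\mathrm H}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ad}{a^\dagger}
\newcommand{\bd}{b^\dagger}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the weak Edgeworth expansion\\ for the mean-field Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ trapped bosons with mean-field interactions, in the ground state or in a low-lying eigenstate that is non-degenerate in the limit. Boßmann and Petrat proved that the fluctuations of a bounded one-body observable have a weak Edgeworth expansion to all orders in $N^{-1/2}$. We give a short proof of their theorem. A non-unitary excitation map of Dyson--Maleev type turns the Hamiltonian and the observable into exact polynomials in $N^{-1/2}$, and the expansion then follows from two elementary recursions. The only large-$N$ result we assume is the convergence of the low eigenvalues to those of Bogoliubov theory.
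\end{abstract}

\section{Introduction}

Let $\fH=L^2(\R^d)$, $d\ge1$. A state of $N$ bosons is a unit vector $\Psi_N$ in the symmetric tensor power $\fH^N_{\mathrm{sym}}$. Given a bounded self-adjoint operator $B$ on $\fH$, write $B_j$ for its copy acting on the $j$th particle. The $B_j$ commute, so in the state $\Psi_N$ they are exchangeable random variables. We are interested in the law of their centred and rescaled sum
\begin{equation}
\BN:=\frac1{\sqrt N}\sum_{j=1}^N\big(B_j-\lr{\Psi_N,B_1\Psi_N}\big),
\end{equation}
that is, in the expectations $\mathbb{E}_{\Psi_N}[g(\BN)]=\lr{\Psi_N,g(\BN)\Psi_N}$.

For a product state the $B_j$ are independent, and the corrections to the central limit theorem form the classical Edgeworth series. Here $\Psi_N$ will instead be a low-energy eigenstate of
\begin{equation}
H_N=\sum_{j=1}^N\big(-\Delta_j+V(x_j)\big)+\frac1{N-1}\sum_{i<j}v(x_i-x_j).
\end{equation}
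The correlations in such a state are strong enough to change the limiting variance. Boßmann and Petrat \cite{BP} showed that an expansion to all orders nevertheless holds for smooth test functions. The purpose of this article is to give a simpler proof of their result.

\subsection{Assumptions}

\begin{assumption}\label{ass:V}
The trap $V\ge0$ is measurable and locally bounded, and $V(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:v}
The interaction $v\not\equiv0$ is real, measurable, even and of positive type, and $v^2\le C(1-\Delta)$ as forms on $H^1(\R^d)$.
\end{assumption}

These conditions have the following standard consequences \cite[Section 2.1]{BPS}. The Hartree functional
$\lr{u,(-\Delta+V+\frac12v*|u|^2)u}$, $\norm u=1$, has a unique positive minimizer $\varphi$, with energy $\eH$. The function $v*\varphi^2$ is bounded. With the Lagrange multiplier $\mu_{\mathrm H}$, the operator
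\[
h:=-\Delta+V+v*\varphi^2-\mu_{\mathrm H}
\]
is non-negative, has compact resolvent, and has kernel $\C\varphi$. Finally, $H_N$ is self-adjoint on the domain of $\sum_jh_j$.

\begin{assumption}\label{ass:cond}
For some $c>0$ we have $H_N-N\eH\ge c\sum_{j=1}^Nh_j-o(N)$.
\end{assumption}

These are the hypotheses of \cite{BP}, except that the error in Assumption \ref{ass:cond} is required there to be $\cO(N^{1/3})$. We treat the same eigenstates as \cite{BP}: a sequence $(\Psi_N)$ is in the class $\mathcal C^{(\eta)}$ if its energy relative to $N\eH$ tends to a simple Bogoliubov eigenvalue whose eigenvector $\chi_0$ has $\eta$ quasi-particles (Definition \ref{def:class}). The ground state corresponds to $\eta=0$.

\subsection{Main Result}

We normalize the Fourier transform by $g(x)=\int\hat g(s)\e^{\ii sx}\dd s$ and write $\He_k(x)=\e^{x^2/2}(-\partial_x)^k\e^{-x^2/2}$ for the Hermite polynomials. The quasi-particle annihilation operators $b(\cdot)$, the vector $\nu$ and the numbers $\sigma=\norm\nu$ and $\alpha_3$ are defined in Section \ref{sec:bog}.

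\begin{theorem}\label{thm}
Suppose that Assumptions \ref{ass:V}--\ref{ass:cond} hold and that $(\Psi_N)\in\mathcal C^{(\eta)}$. Let $B$ be bounded and self-adjoint, and suppose that $\varphi$ is not an eigenvector of $B$. Then $\sigma>0$, and there are $N$-independent real polynomials $\fp_j$, of degree at most $3j+2\eta$ and of parity $(-1)^j$, such that
\begin{equation}\label{eq:main}
\bigg|\mathbb{E}_{\Psi_N}[g(\BN)]-\sum_{j=0}^aN^{-\frac j2}\int g(x)\fp_j(x)\frac{\e^{-\frac{x^2}{2\sigma^2}}}{\sqrt{2\pi\sigma^2}}\dd x\bigg|
\le \frac{C(a)}{N^{\frac{a+1}2}}\int|\hat g(s)|\big(1+\norm B|s|\big)^{3a+3}\dd s
\end{equation}
for all $a\in\N_0$ and all $g\in L^1(\R)$ for which the right side is finite (we take the continuous representative of $g$). The constant $C(a)$ does not depend on $N$, $B$ or $g$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item For the ground state, $\fp_0=1$ and $\fp_1(x)=\dfrac{\alpha_3}{6\sigma^3}\He_3(x/\sigma)$.
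\item For every $\eta$,
\begin{equation}\label{eq:p0}
\fp_0(x)=\sum_{\ell=0}^\eta\frac{\norm{b(\nu)^\ell\chi_0}^2}{(\ell!)^2\,\sigma^{2\ell}}\He_{2\ell}(x/\sigma).
\end{equation}
\item For every $\eta$ and $j$, the coefficient of $(x/\sigma^2)^{3j+2\eta}$ in $\fp_j$ is
\begin{equation}\label{eq:top}
\frac1{j!}\Big(\frac{\alpha_3}6\Big)^j\,\frac{\norm{b(\nu)^\eta\chi_0}^2}{(\eta!)^2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $(1+\norm B|s|)^{3a+3}\le C(a)(1+\norm B^{3a+4})(1+|s|^{3a+3})$, the estimate \eqref{eq:main} implies that of \cite[Theorem 1]{BP}. The term $N^{-1/2}|s|^{3a+4}$ in the latter is not needed.
\end{remark}

\begin{remark}
In \cite{BP}, $\fp_j$ is said to have degree $3j+2\eta$. In general this must be read as an upper bound. For instance, if $V$ is even and $B$ is multiplication by an odd function, then the law of $\BN$ is symmetric and $\fp_j=0$ for all odd $j$. Part (c) says exactly when the bound is attained.
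\end{remark}

The proof in \cite{BP}, which is summarized in \cite{BLMP}, works with the unitary excitation map of Lewin, Nam, Serfaty and Solovej \cite{LNSS}. This map produces square roots $\sqrt{N-\cN}$ of the number of condensate particles, which are expanded with operator remainders. The proof then iterates Duhamel's formula, propagates moments of $\cN$ through the resulting products of Weyl operators, and classifies the terms. It takes as input the all-order expansions of the eigenstate and of the one-body density matrix that come from the work of Boßmann, Petrat and Seiringer \cite{BPS}.

We replace the unitary map by a contraction $J$ from the excitation Fock space to $\fH^N_{\mathrm{sym}}$. It intertwines the observable and the Hamiltonian with \emph{polynomials} in $N^{-1/2}$, of degrees two and four. These polynomials are not self-adjoint, but we use them only to construct approximate solutions. The comparison with the true solutions takes place in $\fH^N_{\mathrm{sym}}$, where $H_N$ has a spectral gap and $\e^{\ii s\BN}$ is unitary. Each residual is a finite sum of $N$-independent vectors with scalar prefactors, so its size is found by counting powers. We need neither operator remainders for $H_N$ and $\BN$ nor moment estimates for $\Psi_N$ or along the Weyl group. The expansion of the eigenstate is proved along the way, in less than a page.

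Several ingredients are borrowed. Removing square roots at the price of self-adjointness is the idea of Dyson \cite{Dyson} and Maleev \cite{Maleev} in spin-wave theory. Combining approximate eigenvectors with a gap is classical in semiclassical analysis, see \cite{Simon}. Brooks and Mitrouskas \cite[Section 1.1]{BM} used this method for the polaron and pointed out that it also applies to the mean-field Bose gas. The comparison of $\e^{\ii s\BN}$ with a Weyl operator is used in \cite{BP} and, at leading order, in the central limit theorems \cite{BSS,RS} that followed \cite{BKS}. Our recursion \eqref{eq:psi} is a differential form of the Duhamel series, and the count of three degrees per order is that of \cite{BP}. What we add is the use of the Dyson--Maleev map in this problem, together with one grading that handles both recursions.

Section \ref{sec:framework} defines $J$ and states the facts that we take from the literature. Section \ref{sec:prob} is a brief comparison with independent variables, and Section \ref{sec:proofs} contains the proof.

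\section{Many-body framework}\label{sec:framework}

\subsection{Excitations from the condensate}

Throughout, $\eps:=N^{-1/2}$, $p:=|\varphi\rangle\langle\varphi|$, $q:=1-p$ and $\fH_\perp:=q\fH$. Inner products are antilinear in the first argument. Let $\Fp$ be the bosonic Fock space over $\fH_\perp$, with vacuum $\Omega$, creation and annihilation operators $\ad(\cdot)$, $a(\cdot)$, and number operator $\cN$. Put $\cS:=\bigcap_k\cD(\cN^k)$.

We regard $\fH^N_{\mathrm{sym}}$ as the $N$-particle sector of $\mathcal F(\fH)=\mathcal F(\C\varphi)\otimes\Fp$, and write $a_\varphi$ for the annihilation operator on the first factor. The vectors $u_k:=(\eps a_\varphi)^k\varphi^{\otimes N}$ vanish for $k>N$ and satisfy
\begin{equation}\label{eq:ladder}
\eps a_\varphi u_k=u_{k+1},\qquad
\eps\ad_\varphi u_{k+1}=\eps^2\ad_\varphi a_\varphi u_k=(1-\eps^2k)u_k\qquad(k\ge0).
\end{equation}
For $\xi=(\xi^{(k)})_{k\ge0}\in\Fp$ we define
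\begin{equation}
J\xi:=\sum_{k\ge0}u_k\otimes\xi^{(k)}\in\fH^N_{\mathrm{sym}}.
\end{equation}
By \eqref{eq:ladder},
\begin{equation}\label{eq:w}
J^*J=w_N(\cN),\qquad w_N(k):=\norm{u_k}^2=\prod_{i=0}^{k-1}(1-\eps^2i)\in[0,1],
\end{equation}
so $\norm J\le1$. Normalizing $u_0,\dots,u_N$ would give the adjoint of the excitation map of \cite{LNSS}, and would put square roots into \eqref{eq:ladder}.

\subsection{Bogoliubov theory}\label{sec:bog}

Set $K(x,y):=\varphi(x)v(x-y)\varphi(y)$ and
\[
W(x,y):=v(x-y)-v*\varphi^2(x)-v*\varphi^2(y)+\lr{\varphi,(v*\varphi^2)\varphi}.
\]
The definitions of $h$ and $\eH$ give
\begin{equation}\label{eq:HW}
H_N-N\eH=\sum_jh_j+\frac1{N-1}\sum_{i<j}W_{ij},\qquad p_1W_{12}p_1=p_2W_{12}p_2=0.
\end{equation}
By Assumption \ref{ass:v}, $K$ is the kernel of a non-negative Hilbert--Schmidt operator, and $W_{12}^2\le C(1+h_1)$. In particular, $K_3u:=(q\otimes q)W(\varphi\otimes u)$ defines a bounded map $\fH_\perp\to\fH_\perp^{\otimes2}$. Following the notation of \cite{BPS}, we define on $\Fp$
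\begin{gather*}
\bK_0:=\dG(h),\qquad \bK_1:=\dG(qKq),\qquad \bK_2:=\tfrac12\int\big((q\otimes q)K\big)(x,y)\,\ad_x\ad_y\dd x\dd y,\\
\bK_3:=\int K_3(x,x';y)\,\ad_x\ad_{x'}a_y\dd x\dd x'\dd y,\qquad \bK_4:=\bigoplus_k\sum_{i<j\le k}q_iq_jW_{ij}q_iq_j .
\end{gather*}
The operator $\bK_4$ is defined on $\cS\cap\cD(\bK_0)$, because
\begin{equation}\label{eq:K4}
\norm{\bK_4\xi}^2\le\sum_{k\ge2}k^4\norm{W_{12}\xi^{(k)}}^2\le C\norm{\cN^4\xi}\,\norm{(1+\bK_0)\xi}.
\end{equation}

The Bogoliubov Hamiltonian $\bH_0$ is the Friedrichs extension of $\bK_0+\bK_1+\bK_2+\bK_2^*$ from the finite-particle core of $\bK_0$. It has compact resolvent \cite[Theorem 2.1]{LNSS}. By \cite[Theorems 1 and 2]{NNS}, there is a unitary Bogoliubov transformation $\bU$ such that
\begin{equation}\label{eq:diag}
\bU\bH_0\bU^*=\dG(D)+E_0^\gs,\qquad \bU\ad(u)\bU^*=\ad(U_0u)+a(\overline{V_0u}),
\end{equation}
where $D>0$, $U_0$ is bounded and $V_0$ is Hilbert--Schmidt. Like all Bogoliubov transformations, $\bU$ and $\bU^*$ commute with $(-1)^\cN$ and preserve $\cS$ (for the latter see \cite[Lemma 4.4]{BPPS}). The ground state of $\bH_0$ is $\chi_0^\gs:=\bU^*\Omega$. The quasi-particle annihilation operators are $b(u):=\bU^*a(u)\bU$, and each of them is the sum of an $a$ and an $\ad$. The quasi-particle number $\bU^*\cN\bU$ commutes with $\bH_0$.

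We can now define the constants in Theorem \ref{thm}. Put
\begin{equation}
\tilde B:=B-\lr{\varphi,B\varphi},\quad f:=qB\varphi,\quad A:=q\tilde Bq,\quad \nu:=U_0f+\overline{V_0f},\quad\sigma:=\norm\nu .
\end{equation}
By \eqref{eq:diag},
\begin{equation}\label{eq:X0}
\bX_0:=\ad(f)+a(f)=\bd(\nu)+b(\nu).
\end{equation}
Thus $\sigma>0$ if $f\ne0$, which is the case unless $\varphi$ is an eigenvector of $B$. Let $\Theta\in\fH_\perp^{\otimes3}$ be the symmetric function for which $\int\Theta(x,y,z)\bd_x\bd_y\bd_z\chi_0^\gs\dd x\dd y\dd z$ is the component with three quasi-particles of
\begin{equation}\label{eq:Theta}
-(\bH_0-E_0^\gs)^{-1}(\bK_3+\bK_3^*)\chi_0^\gs .
\end{equation}
The inverse is taken on $\{\chi_0^\gs\}^\perp$. This function is called $\Theta^{(0)}_{1,3}$ in \cite{BP}; see also \cite[Section 2.2]{BLMP}. With $\nu_+:=U_0^*\nu$ and $\nu_-:=V_0^*\overline\nu$, the constant $\alpha_3$ of \cite{BP} is
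\begin{equation}\label{eq:alpha}
\alpha_3:=12\Re\lr{\nu^{\otimes3},\Theta}+\lr{\nu_+,A\nu_+}+\lr{\nu_-,A\nu_-}+4\Re\lr{\nu_+,A\nu_-}.
\end{equation}

\subsection{Low-energy eigenstates of $H_N$}

Our assumptions imply the hypotheses (A1), (A2) and (A3s) of \cite{LNSS}; see \cite[Section 2.1]{BPS}. Hence \cite[Theorem 2.2(ii)]{LNSS} applies. It states that the min-max values, counted with multiplicity, satisfy
\begin{equation}\label{eq:LNSS}
\lim_{N\to\infty}\big(\lambda_L(H_N)-N\eH\big)=\lambda_L(\bH_0)\qquad\text{for every }L\ge1.
\end{equation}
This is the only asymptotic result that we quote, and we need no rate in it.

\begin{definition}\label{def:class}
A sequence of normalized eigenvectors, $H_N\Psi_N=\mathcal E_N\Psi_N$, belongs to $\mathcal C^{(\eta)}$ if $\mathcal E_N-N\eH$ converges to a simple eigenvalue $E_0$ of $\bH_0$ whose normalized eigenvector $\chi_0$ has exactly $\eta$ quasi-particles.
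\end{definition}

Fix such a sequence and put $\tilde H_N:=(1-\eps^2)(H_N-N\eH)$. By \eqref{eq:LNSS} there is $\gamma>0$ such that, for large $N$, the spectrum of $\tilde H_N$ on $\{\Psi_N\}^\perp$ has distance at least $2\gamma$ from $E_0$. The spectral theorem then gives
\begin{equation}\label{eq:gap}
\gamma\,\norm{\Phi-\lr{\Psi_N,\Phi}\Psi_N}\le\norm{(\tilde H_N-E)\Phi}
\end{equation}
for all $\Phi\in\cD(H_N)$ and all $E\in\C$ with $|E-E_0|\le\gamma$.

\section{Probabilistic picture}\label{sec:prob}

The independent case shows what has to be proved. In the product state $\varphi^{\otimes N}=J\Omega$, let $\kappa_\ell$ be the cumulants of $B$. With $z=\ii s$ and $\eps|s|$ small, the characteristic function of $\BN$ is
\[
\exp\Big(\frac{\kappa_2z^2}2+\sum_{\ell\ge1}\eps^\ell\frac{\kappa_{\ell+2}\,z^{\ell+2}}{(\ell+2)!}\Big).
\]
A factor $\eps^\ell$ comes with degree $\ell+2$, and
\begin{equation}\label{eq:count}
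\ell+2\le3\ell,\qquad \ell+2\equiv3\ell\pmod2\qquad(\ell\ge1),
\end{equation}
with equality only for $\ell=1$. The coefficient of $\eps^j$ is therefore a Gaussian times a polynomial of degree at most $3j$ and parity $(-1)^j$, with top term $(\kappa_3z^3/6)^j/j!$. The natural small parameter is
\begin{equation}
\delta:=\eps(1+|s|)^3 .
\end{equation}
For the interacting gas there is no product formula, but the count \eqref{eq:count} remains valid if quasi-particles are counted together with powers of $z$. Note also that \eqref{eq:alpha} reduces to $\lr{f,Af}=\kappa_3$ when $U_0=1$, $V_0=0$ and $\Theta=0$.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $\cG_m$ be the closed subspace of $\Fp$ on which the quasi-particle number takes values in $\{m,m-2,m-4,\dots\}$. Then $\cG_m\subset\cG_{m+2}\subset\cS$, and $\cG_m\perp\cG_n$ if $m+n$ is odd.

We say that $T:\cS\to\cS$ has \emph{order $k$} if $(-1)^\cN T=(-1)^kT(-1)^\cN$ and all $k$-fold iterated commutators of $T$ with creation and annihilation operators are scalars. Order $k$ implies order $k+2$, and orders add under products. A normal-ordered monomial of degree $k$ in the $a,\ad$ or in the $b,\bd$ has order $k$ if its kernel is that of a bounded operator, since each commutator removes one factor. For example, $\cN$, $\bK_1$, $\bK_2$ have order $2$ and $\bK_3$ has order $3$, and so do their adjoints.

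\begin{lem}\label{lem:grading}
\begin{enumerate}[label=(\alph*)]
\item An operator of order $k$ maps $\cG_m$ into $\cG_{m+k}$.
\item If $\xi\in\cG_m\cap\cD(\bH_0)$, then $\xi\in\cD(\bK_0)$ and $\bK_0\xi,\,\bK_4\xi\in\cG_{m+4}$.
\item If $\xi\in\cG_m$, $\xi'\in\cG_n$ and $z\in\ii\R$, then
\begin{equation}\label{eq:weyl}
\lr{\xi,\e^{z\bX_0}\xi'}=\e^{\sigma^2z^2/2}\sum_{k=0}^m\sum_{\ell=0}^n\frac{z^{k+\ell}}{k!\,\ell!}\lr{b(\nu)^k\xi,b(\nu)^\ell\xi'}.
\end{equation}
The double sum is a polynomial of degree at most $m+n$ and of parity $(-1)^{m+n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A vector in $\cS$ lies in $\cG_m$ if and only if it has parity $(-1)^m$ and is annihilated by every product of $m+1$ operators $b(u)$. Apply $m+k+1$ such operators to $T\xi$ and commute them to the right. In each resulting term, either more than $k$ commutators fall on $T$, or more than $m$ of the operators reach $\xi$. So all terms vanish.

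(b) For $\xi'$ in the finite-particle core of $\bK_0$ we have
$\lr{\bK_0\xi',\xi}=\lr{\xi',\bH_0\xi-(\bK_1+\bK_2+\bK_2^*)\xi}$. Hence $\xi\in\cD(\bK_0)$. Replacing $h$ by $h\mathbf 1_{h\le R}$ and $W$ by $W\mathbf 1_{|W|\le R}$ turns $\bK_0$ and $\bK_4$ into operators of order $4$, to which (a) applies. As $R\to\infty$, their values on $\xi$ converge to $\bK_0\xi$ and $\bK_4\xi$ by dominated convergence and \eqref{eq:K4}. The claim follows because $\cG_{m+4}$ is closed.

(c) This is the normal-ordering formula $\e^{z\bX_0}=\e^{\sigma^2z^2/2}\e^{z\bd(\nu)}\e^{zb(\nu)}$ for a Weyl operator. Terms with $m-k+n-\ell$ odd vanish by parity.
\end{proof}

\subsection{Strategy of proof}

Until Section \ref{sec:final} we assume that $\norm B\le1$ and that $N$ is large. Constants may depend on the order of the expansion and on the fixed sequence $(\Psi_N)$, but not on $N$, $s$ or $B$. For a formal series $\xi=\sum_j\eps^j\xi_j$ we write $\xi^{[a]}:=\sum_{j\le a}\eps^j\xi_j$.

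The proof rests on two exact identities. Let $X_N:=\eps\sum_j\tilde B_j$, so that
\[
\BN=X_N-\mu(N),\qquad\mu(N):=\lr{\Psi_N,X_N\Psi_N}.
\]

\begin{lem}\label{lem:J}
On $\cS$ and on $\cS\cap\cD(\bK_0)$, respectively,
\begin{equation}\label{eq:intertwine}
X_NJ=J\big(\bX_0+\eps\bX_1+\eps^2\bX_2\big)=:J\bX(\eps),\qquad
\tilde H_NJ=J\sum_{\ell=0}^4\eps^\ell\bH_\ell=:J\bH(\eps),
\end{equation}
where $\bX_1=\dG(A)$, $\bX_2=-\cN a(f)$ and
\begin{align*}
\bH_1&=\bK_3+\bK_3^*,&\bH_2&=\bK_4-\bK_0-\cN\bK_1-(2\cN+1)\bK_2^*,\\
\bH_3&=-\cN\bK_3^*,&\bH_4&=\cN(\cN+1)\bK_2^*.
\end{align*}
\end{lem}

We set $\bX_\ell=0$ for $\ell>2$ and $\bH_\ell=0$ for $\ell>4$. Then $\bX_\ell$ has order $\ell+1$, and Lemma \ref{lem:grading} gives
\begin{equation}\label{eq:Hgrading}
\bH_\ell\big(\cG_m\cap\cD(\bH_0)\big)\subset\cG_{m+\ell+2}.
\end{equation}
Together with the gap, the second identity in \eqref{eq:intertwine} yields an expansion of the eigenstate.

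\begin{proposition}\label{prop:state}
There are formal series $\chi=\sum_j\eps^j\chi_j$ and $\zeta=\sum_j\eps^j\zeta_j$, both starting with $\chi_0$, whose coefficients $\chi_j,\zeta_j\in\cG_{\eta+3j}$ are independent of $N$ and $B$, such that for every $a$ and a suitable phase of $\Psi_N$,
\[
\norm{\Psi_N-J\chi^{[a]}}+\norm{J^*\Psi_N-\zeta^{[a]}}\le C\eps^{a+1}.
\]
\end{proposition}

Together with unitarity, the first identity yields an expansion of $\e^{\ii s\BN}\Psi_N$.

\begin{proposition}\label{prop:flow}
There is a formal series $\psi=\sum_j\eps^j\psi_j$ with $N$-independent polynomial coefficients
\begin{equation}\label{eq:psiform}
\psi_j(z)=\sum_{k=0}^{3j}z^k\psi_{j,k},\qquad\psi_{j,k}\in\cG_{\eta+3j-k},\qquad\norm{\psi_{j,k}}\le C(j),
\end{equation}
such that for every $a$, with the same phase and for $\delta\le1$,
\[
\norm{\e^{\ii s\BN}\Psi_N-J\e^{\ii s\bX_0}\psi^{[a]}(\ii s)}\le C\delta^{a+1}.
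\]
\end{proposition}

Taking the inner product with $\Psi_N$ will give the expansion of the characteristic function. Its coefficients are
\begin{equation}\label{eq:pj}
\e^{\sigma^2z^2/2}P_j(z):=\sum_{n=0}^j\lr{\zeta_n,\e^{z\bX_0}\psi_{j-n}(z)}\qquad(z\in\ii\R).
\end{equation}
By \eqref{eq:psiform} and Lemma \ref{lem:grading}(c), $P_j$ is a polynomial of degree at most $3j+2\eta$ and of parity $(-1)^j$. The last proposition serves only to identify $\alpha_3$ and to prove part (c) of the theorem.

\begin{proposition}\label{prop:top}
The coefficient of $z^{3j+2\eta}$ in $P_j$ is \eqref{eq:top}.
\end{proposition}

\subsection{Proofs of the propositions}

\subsubsection{Proof of Lemma \ref{lem:J}}

Insert $1=p+q$ on both sides of $\tilde B$, and for both particles on both sides of $W$. By $p\tilde Bp=0$ and \eqref{eq:HW}, we obtain on the $N$-particle sector
\begin{align*}
X_N&=(\eps a_\varphi)\,\ad(f)+(\eps\ad_\varphi)\,a(f)+\eps\,\dG(A),\\
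\tilde H_N&=(1-\eps^2)\bK_0+\eps^2\ad_\varphi a_\varphi\bK_1+(\eps a_\varphi)^2\bK_2+(\eps\ad_\varphi)^2\bK_2^*
+\eps(\eps a_\varphi)\bK_3+\eps(\eps\ad_\varphi)\bK_3^*+\eps^2\bK_4 .
\end{align*}
Apply these to $u_k\otimes\xi^{(k)}$, which lies in $\cD(H_N)$ if $\xi\in\cD(\bK_0)$, and use \eqref{eq:ladder}. This gives \eqref{eq:intertwine} with
\begin{align*}
\bX(\eps)&=\ad(f)+(1-\eps^2\cN)a(f)+\eps\,\dG(A),\\
\bH(\eps)&=(1-\eps^2)\bK_0+(1-\eps^2\cN)\bK_1+\bK_2+(1-\eps^2\cN)\big(1-\eps^2(\cN+1)\big)\bK_2^*\\
&\quad+\eps\bK_3+\eps(1-\eps^2\cN)\bK_3^*+\eps^2\bK_4 .
\end{align*}
Collecting powers of $\eps$ proves the lemma.\qed

\subsubsection{Proof of Proposition \ref{prop:state}}

\noindent\textbf{A formal eigenvector.}
We solve $\bH(\eps)\chi=E\chi$ in formal series, with $E=\sum_j\eps^jE_j$. At order $j\ge1$ the equation reads
\begin{equation}\label{eq:RS}
(\bH_0-E_0)\chi_j=\sum_{\ell=1}^j(E_\ell-\bH_\ell)\chi_{j-\ell}.
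\end{equation}
Suppose that $\chi_n\in\cG_{\eta+3n}\cap\cD(\bH_0)$ and $E_n\in\C$ have been found for $n<j$, with $E_n=0$ for odd $n$. By \eqref{eq:Hgrading} and \eqref{eq:count}, all terms on the right other than $E_j\chi_0$ lie in $\cG_{\eta+3j}$. Choose $E_j$ so that the right side is orthogonal to $\chi_0$. For odd $j$, parity gives $E_j=0$, so in either case the right side lies in $\cG_{\eta+3j}$. The inverse of $\bH_0-E_0$ on $\{\chi_0\}^\perp$ preserves the quasi-particle number, and applying it yields $\chi_j\in\cG_{\eta+3j}\cap\cD(\bH_0)$.

\medskip\noindent\textbf{Normalization.}
Multiplying out \eqref{eq:w} gives $w_N(k)=\sum_{m\ge0}(-\eps^2)^me_m(k)$, where $e_m(k)$ is the $m$th elementary symmetric function of $0,1,\dots,k-1$. Since $e_m(k+1)-e_m(k)=ke_{m-1}(k)$, it is a polynomial in $k$ of degree $2m$. Also $0\le e_m(k)\le k^{2m}/m!$, and hence
\begin{equation}\label{eq:wexp}
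\Big|w_N(k)-\sum_{m<M}(-\eps^2)^me_m(k)\Big|\le4(\eps k)^{2M}\qquad(M\ge1).
\end{equation}
Indeed, for $\eps k\le1$ we sum the tail, and for $\eps k>1$ we bound each term on the left separately. Define the formal series $\zeta:=\sum_m(-\eps^2)^me_m(\cN)\chi$. As $e_m(\cN)$ has order $4m$, we have $\zeta_0=\chi_0$ and
\begin{equation}\label{eq:zeta}
\zeta_j-\chi_j\in\cG_{\eta+3j-2}\qquad(j\ge1).
\end{equation}
The scalar series $\lr{\zeta,\chi}$ is real, starts with $1$, and is even in $\eps$ by parity. Multiplying $\chi$ and $\zeta$ by its inverse square root preserves \eqref{eq:RS}, \eqref{eq:zeta} and the property $\chi_j\in\cG_{\eta+3j}\cap\cD(\bH_0)$. We may therefore assume that $\lr{\zeta,\chi}=1$.

\medskip\noindent\textbf{Comparison with $\Psi_N$.}
Let $\Phi:=J\chi^{[a]}$. Since the $\chi_j$ lie in $\cS$, \eqref{eq:w} and \eqref{eq:wexp} give
\[
J^*\Phi=\zeta^{[a]}+\cO(\eps^{a+1}),\qquad\norm\Phi^2=\lr{J^*\Phi,\chi^{[a]}}=1+\cO(\eps^{a+1}).
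\]
By Lemma \ref{lem:J},
\[
(\tilde H_N-E^{[a]})\Phi=J\big(\bH(\eps)-E^{[a]}\big)\chi^{[a]}.
\]
The vector to which $J$ is applied on the right is a polynomial in $\eps$ with $N$-independent coefficients. By \eqref{eq:RS} it is divisible by $\eps^{a+1}$. As $E^{[a]}\to E_0$, \eqref{eq:gap} shows that $\Phi=\lr{\Psi_N,\Phi}\Psi_N+\cO(\eps^{a+1})$. Choose the phase so that $\lr{\Psi_N,\Phi}\ge0$. Then $\Psi_N=\Phi+\cO(\eps^{a+1})$, and applying $J^*$ gives the second estimate.\qed

\subsubsection{Proof of Proposition \ref{prop:flow}}

\noindent\textbf{The mean.}
Since $\norm{X_N}\le2/\eps$, Proposition \ref{prop:state} at order $n+1$ and Lemma \ref{lem:J} give
\begin{equation}\label{eq:mean}
\mu(N)=\lr{J^*\Psi_N,\bX(\eps)\chi^{[n+1]}}+\cO(\eps^{n+1})=\sum_{\ell=0}^n\eps^\ell\mu_\ell+\cO(\eps^{n+1})
\end{equation}
for every $n$, where $\sum_\ell\eps^\ell\mu_\ell:=\lr{\zeta,\bX(\eps)\chi}$. By parity, $\mu_\ell=0$ for even $\ell$. Hence $\bB_\ell:=\bX_\ell-\mu_\ell$ has order $\ell+1$ for every $\ell\ge1$.

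\medskip\noindent\textbf{A formal solution.}
For $z\in\ii\R$, the Weyl operator $\e^{z\bX_0}$ preserves $\cS$, and $\bB_\ell(z):=\e^{-z\bX_0}\bB_\ell\e^{z\bX_0}$ is obtained from $\bB_\ell$ by the shift
\begin{equation}\label{eq:shift}
a_x\mapsto a_x+zf(x),\qquad \ad_x\mapsto\ad_x-z\overline{f(x)}.
\end{equation}
So $\bB_\ell(z)$ is a polynomial of degree at most $\ell+1$, in which the coefficient of $z^k$ has order $\ell+1-k$. Define polynomials $\psi_j$ by
\begin{equation}\label{eq:psi}
\psi_j(0)=\chi_j,\qquad\psi_j'(z)=\sum_{\ell=1}^j\bB_\ell(z)\psi_{j-\ell}(z).
\end{equation}
Say that $\sum_{k=0}^nz^k\xi_k$ has weight $n$ if $\xi_k\in\cG_{\eta+n-k}$ for all $k$. Weight $n$ implies weight $n+2$. Applying $\bB_\ell(z)$ raises the weight by $\ell+1$, and integrating from $0$ raises it by one. By \eqref{eq:count} and induction, $\psi_j$ has weight $3j$. The coefficients of $\psi_j$ and of $\bB_\ell(z)\psi_j(z)$ are bounded uniformly in $\norm B\le1$, because they arise from the fixed vectors $\chi_n\in\cS$ by applying finitely many monomials with uniformly bounded kernels. This proves \eqref{eq:psiform}.

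\medskip\noindent\textbf{Comparison with $\e^{\ii s\BN}\Psi_N$.}
By Lemma \ref{lem:J} and \eqref{eq:mean},
\[
\BN J=J\Big(\bX_0+\sum_{\ell=1}^{a+2}\eps^\ell\bB_\ell+\rho_N\Big)
\]
with a number $\rho_N=\cO(\eps^{a+3})$. Together with \eqref{eq:psi}, this gives
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dt}\Big(\e^{-\ii t\BN}J\e^{\ii t\bX_0}\psi^{[a]}(\ii t)\Big)=-\ii\,\e^{-\ii t\BN}J\e^{\ii t\bX_0}r(\ii t),
\end{equation}
where
\[
r(z)=\rho_N\psi^{[a]}(z)+\sum_{\substack{1\le\ell\le a+2,\ 0\le j\le a\\ \ell+j>a}}\eps^{\ell+j}\,\bB_\ell(z)\psi_j(z).
\]
The polynomial $\bB_\ell(z)\psi_j(z)$ has degree at most $\ell+1+3j\le3(\ell+j)-1$. For $|t|\le|s|$ and $\delta\le1$ it follows that $|s|\,\norm{r(\ii t)}\le C\delta^{a+1}$. The three operators in front of $r$ in \eqref{eq:derivative} are contractions. Integrating from $0$ to $s$, we obtain
\[
\norm{J\e^{\ii s\bX_0}\psi^{[a]}(\ii s)-\e^{\ii s\BN}J\chi^{[a]}}\le C\delta^{a+1},
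\]
and Proposition \ref{prop:state} allows us to replace $J\chi^{[a]}$ by $\Psi_N$.\qed

\subsection{Proof of Theorem \ref{thm}}\label{sec:final}

Let $\phi_N(s):=\lr{\Psi_N,\e^{\ii s\BN}\Psi_N}$. For $N\ge N_0(a)$ and $\delta\le1$, Propositions \ref{prop:state} and \ref{prop:flow} give
\[
\phi_N(s)=\lr{J^*\Psi_N,\e^{\ii s\bX_0}\psi^{[a]}(\ii s)}+\cO(\delta^{a+1})
=\sum_{n,j=0}^a\eps^{n+j}\lr{\zeta_n,\e^{\ii s\bX_0}\psi_j(\ii s)}+\cO(\delta^{a+1}).
\]
By \eqref{eq:psiform}, the $(n,j)$ term is bounded by $C\delta^{n+j}$ for all $s$ and $N$. Dropping the terms with $n+j>a$, we find
\begin{equation}\label{eq:char}
\Big|\phi_N(s)-\e^{-\sigma^2s^2/2}\sum_{j=0}^a\eps^jP_j(\ii s)\Big|\le C\delta^{a+1}=C\eps^{a+1}(1+|s|)^{3a+3}.
\end{equation}
If $\delta>1$ or $N<N_0$, then $\delta\ge N_0^{-1/2}$, and \eqref{eq:char} holds as well because its left side is at most $1+C\sum_{j\le a}\delta^j$. For general $B$, we apply \eqref{eq:char} to $B/\norm B$ at the point $\norm Bs$ and rescale the $P_j$. This replaces $|s|$ by $\norm B|s|$ on the right. It is consistent with (a)--(c), since $\nu$ and $\alpha_3$ are homogeneous in $B$ of degrees one and three.

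Write $P_j(z)=\sum_kc_{j,k}z^k$. The $c_{j,k}$ are real, because $\phi_N(-s)=\overline{\phi_N(s)}$ and the coefficients of an asymptotic series are unique. Define
\[
\fp_j(x):=\sum_kc_{j,k}\,\sigma^{-k}\He_k(x/\sigma).
\]
This polynomial has the same degree and parity as $P_j$, and integration by parts gives
\[
\e^{-\sigma^2s^2/2}P_j(\ii s)=\int\e^{\ii sx}\,\fp_j(x)\frac{\e^{-x^2/(2\sigma^2)}}{\sqrt{2\pi\sigma^2}}\dd x .
\]
Since $\mathbb E_{\Psi_N}[g(\BN)]=\int\hat g(s)\phi_N(s)\dd s$, integrating \eqref{eq:char} against $\hat g$ proves \eqref{eq:main}.

Part (b) is \eqref{eq:weyl} with $\xi=\xi'=\chi_0$. Only the terms with $k=\ell$ survive there, since $\chi_0$ has exactly $\eta$ quasi-particles. Part (c) is Proposition \ref{prop:top}. For (a), let $\eta=0$. Then $P_0=1$, and $P_1$ is odd, of degree at most three, with cubic coefficient $\alpha_3/6$. By \eqref{eq:pj} and \eqref{eq:psi}, its linear coefficient is
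\[
P_1'(0)=\lr{\zeta_1,\bX_0\chi_0}+\lr{\chi_0,\bX_0\chi_1}+\lr{\chi_0,\bX_1\chi_0}-\mu_1,
\]
which vanishes by the definition of $\mu_1$. Hence $P_1(z)=\alpha_3z^3/6$.\qed

\begin{remark}
If $\chi_0=\bd(\xi_1)\cdots\bd(\xi_\eta)\chi_0^\gs$, the commutation relations give
\[
\norm{b(\nu)^\ell\chi_0}^2=\frac1{(\eta-\ell)!}\sum_{\pi,\pi'\in\mathfrak S_\eta}\ \prod_{i\le\eta-\ell}\lr{\xi_{\pi'(i)},\xi_{\pi(i)}}\prod_{i>\eta-\ell}\lr{\xi_{\pi'(i)},\nu}\lr{\nu,\xi_{\pi(i)}}.
\]
Inserting this into \eqref{eq:p0} yields the form of $\fp_0$ given in \cite[Proposition 4.7]{BP}.
\end{remark}

\subsection{Proof of Proposition \ref{prop:top}}

Only the terms with $\ell=1$ in the recursions \eqref{eq:RS} and \eqref{eq:psi} reach the top degree, and we show that they sum to an exponential. For $u\in\fH_\perp$, $\xi\in\cG_m$ and $T$ of order $k$, define the numbers
\[
[\xi]_m:=\frac1{m!}\lr{\chi_0^\gs,b(u)^m\xi},\qquad[T]_k:=\frac1{k!}\operatorname{ad}_{b(u)}^k(T),
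\]
where $\operatorname{ad}_b(T)=bT-Tb$. We have $[\xi]_m=0$ for all $u$ if and only if $\xi$ has no component with $m$ quasi-particles, and $[T]_k=0$ if $T$ has order $k-2$. Commuting $b(u)^{m+k}$ through $T$ as in Lemma \ref{lem:grading}(a) gives
\begin{equation}\label{eq:mult}
[T\xi]_{m+k}=[T]_k\,[\xi]_m .
\end{equation}

\medskip\noindent\textbf{The eigenstate.}
Let $S$ and $S'$ be the monomials $\bd\bd\bd$ with kernels $\Theta$ and $(D_1+D_2+D_3)\Theta$. By \eqref{eq:Theta}, $(\bH_1+S')\chi_0^\gs$ has no component with three quasi-particles. So \eqref{eq:mult} shows first that $[\bH_1+S']_3=0$ for all $u$, and then that $\bH_1+S'$ maps $\cG_m$ into $\cG_{m+1}$. Let $\chi_j^{\mathrm{top}}$ be the component of $\chi_j$ with $\eta+3j$ quasi-particles. Projecting \eqref{eq:RS} onto this sector gives
\[
(\bH_0-E_0)\chi_j^{\mathrm{top}}=S'\chi_{j-1}^{\mathrm{top}}\qquad(j\ge1).
\]
The vectors $S^j\chi_0/j!$ satisfy the same recursion, because $\dG(D)$ acts as a derivation on symmetric tensor products. As $\bH_0-E_0$ is injective on these sectors, $\chi_j^{\mathrm{top}}=S^j\chi_0/j!$. From now on take $u=\nu$, and put $\theta:=[S]_3=\lr{\nu^{\otimes3},\Theta}$ and $\beta:=[\chi_0]_\eta$. By \eqref{eq:zeta} and \eqref{eq:mult},
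\begin{equation}\label{eq:topchi}
[\zeta_j]_{\eta+3j}=[\chi_j]_{\eta+3j}=\beta\,\theta^j/j!,\qquad|\beta|=\norm{b(\nu)^\eta\chi_0}/\eta!\,.
\end{equation}

\medskip\noindent\textbf{The observable.}
By \eqref{eq:diag}, $[b(\nu),\ad_x]=\overline{\nu_+(x)}$ and $[b(\nu),a_x]=\nu_-(x)$. Commuting both sides of \eqref{eq:X0} with $a_x$ shows that $f=\nu_+-\nu_-$. By \eqref{eq:shift},
\[
\bB_1(z)=\dG(A)-\mu_1+z\big(\ad(Af)-a(Af)\big)-z^2\lr{f,Af}.
\]
Applying $[\,\cdot\,]_{2-k}$ to the coefficient of $z^k$ gives a scalar polynomial $Q$. For real $t$,
\[
Q(t)=\lr{\nu_+-tf,A(\nu_-+tf)}=\big\langle(1-t)\nu_++t\nu_-,\,A\big(t\nu_++(1-t)\nu_-\big)\big\rangle,
\]
and therefore
\begin{equation}\label{eq:Q}
\int_0^1Q(t)\dd t=\tfrac16\lr{\nu_+,A\nu_+}+\tfrac16\lr{\nu_-,A\nu_-}+\tfrac23\Re\lr{\nu_+,A\nu_-}=\frac{\alpha_3}6-2\Re\theta .
\end{equation}
Let $\Lambda_j(t):=\sum_kt^k[\psi_{j,k}]_{\eta+3j-k}$. The terms with $\ell\ge2$ in \eqref{eq:psi} have lower weight, so \eqref{eq:mult} gives $\Lambda_j'=Q\Lambda_{j-1}$ for $j\ge1$. With the initial values \eqref{eq:topchi}, we obtain the identity of formal series
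\[
\sum_j\eps^j\Lambda_j(1)=\beta\exp\Big(\eps\theta+\eps\int_0^1Q(t)\dd t\Big).
\]
By \eqref{eq:weyl} and \eqref{eq:pj}, the coefficient of $z^{3j+2\eta}$ in $P_j$ is $\sum_{n=0}^j\overline{[\zeta_n]_{\eta+3n}}\,\Lambda_{j-n}(1)$. By \eqref{eq:topchi} and \eqref{eq:Q}, this is the coefficient of $\eps^j$ in $|\beta|^2\e^{\eps\alpha_3/6}$, which is \eqref{eq:top}.\qed

\end{document}
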